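\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\def\Hyp{{\mathbb H}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
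\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Finite and polar parts of meromorphic modular forms on orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a meromorphic modular form on a tube domain of type $\mathrm{O}(2,n)$, with poles along special divisors, splits canonically into a finite part and a polar part. The finite part is the generating series of the attractor Fourier coefficients. We determine where this series converges, continue it meromorphically to the whole domain, and find the exponential growth rate of its coefficients. This applies to the generating functions of single-centered black holes in CHL models of every order $N$. We also prove the convergence of Singh's two-centered series for all $N$, which was known for $N\leq 3$, and we show that no locally bounded correction term makes the single-centered generating function modular.
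\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A holomorphic modular form on a tube domain has one Fourier expansion at a given cusp. A meromorphic modular form can have infinitely many. The poles that run into the cusp cut the cone of imaginary parts into chambers, and the Fourier coefficients jump from one chamber to the next. For meromorphic Jacobi forms this phenomenon is well understood. Following Zwegers \cite{Zw}, Dabholkar-Murthy-Zagier \cite{DMZ} compute each coefficient along a contour adapted to its exponent. The resulting series is a mock Jacobi form, called the finite part, and what remains is called the polar part.

In higher rank, the basic example is the reciprocal of the Igusa cusp form $\Phi_{10}$, whose coefficients count dyons in string theory \cite{DVV}. The contour adapted to a given exponent was found by Cheng-Verlinde \cite{CV}, and the coefficient it produces is interpreted as an index of single-centered black holes. Bhand-Sen-Singh \cite{BSS} formed the generating series of these indices and continued it meromorphically to the Siegel upper half-space. They did so by subtracting from $1/\Phi_{10}$ an explicit series that counts two-centered black holes. Singh \cite{Si} wrote down the analogous series for the CHL models of order $N$. He proved its convergence for $N=2,3$, and left the case $N>3$ open.

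The purpose of this paper is to construct the finite and polar parts in general. We allow any arithmetic group of type $\mathrm{O}(2,n)$ with a cusp, any weight, and poles of any order along any special divisors.

\subsection{Attractor coefficients}
Let $V$ be the real span of a rational quadratic space $V_\Q$ of signature $(1,n-1)$, with $n\geq 2$. Let $\cC$ be a component of the cone $(Y,Y)>0$, and put $|Y|=(Y,Y)^{1/2}$. The tube $\cH=V+i\cC$ is the symmetric domain of $\mathrm{O}(2,n)$. For $n=3$ it is the Siegel upper half-space of degree two. In these coordinates a special divisor has one of two shapes:
\[(r,Z)=a \qquad\text{or}\qquad (Z-x,Z-x)=-t^2,\]
with $r,x\in V_\Q$, $a\in\Q$ and $t>0$. We call the first a \emph{linear divisor}, and the second a \emph{quadric} of \emph{height} $t$. A quadric of height $t$ lies in the region $|\im Z|\leq t$.

Suppose $\Phi$ is a meromorphic modular form on $\cH$ with \emph{special poles}, meaning that its poles lie on finitely many orbits of special divisors. Every Borcherds product \cite{Bo} is an example. If $\Phi$ is not holomorphic, then it has a polar quadric of greatest height, and we call this height $t_\Phi$. In the region $|Y|>t_\Phi$ all poles are linear. The hyperplanes $r^\perp$ underneath them cut $\cC$ into chambers, and each chamber $\fc$ gives an expansion $\Phi(Z)=\sum_T c_\fc(T)e^{2\pi i(T,Z)}$.

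For $T\in\cC$, the \emph{attractor coefficient} $c^*(T)$ is $c_\fc(T)$, where $\fc$ is the chamber containing $T$ itself. If $T$ lies on a wall, we average over the adjacent chambers, weighted by their solid angles. The \emph{finite part} and the \emph{polar part} of $\Phi$ are
\[\Phi^F(Z)=\sum_{T\in\cC}c^*(T)e^{2\pi i(T,Z)},\qquad \Phi^P=\Phi-\Phi^F.\]

\subsection{The continuation theorem}
The series $\Phi^F$ is pieced together from many different expansions, so at first it is only a formal sum. Our main result is the following.

\begin{theorem}[Continuation Theorem]\label{thm:main}
Suppose $\Phi$ is a meromorphic modular form on $\cH$ with special poles, and that $\Phi$ is not holomorphic.
\begin{enumerate}
\item The series $\Phi^F(X+iY)$ converges absolutely if $|Y|>t_\Phi$, and does not converge absolutely if $|Y|<t_\Phi$.
\item It continues to a meromorphic function on all of $\cH$.
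\item The function $\Phi^F$ has no pole along any linear divisor, and $\Phi^P$ has no pole along any quadric.
\item If the components of the polar divisor of $\Phi$ are pairwise disjoint, then the poles of $\Phi^F$ are exactly the polar quadrics of $\Phi$, and the poles of $\Phi^P$ are exactly the linear poles of $\Phi$.
\end{enumerate}
\end{theorem}

The arguments of \cite{BSS,Si} use an explicit formula for the polar part. That formula depends on the poles being double and disjoint, with leading coefficient a product of two elliptic modular forms. No such formula is used in the proof of Theorem \ref{thm:main}, which has three steps.

First, reduction theory shows that the exponents $T$ whose direction is far from that of $Y$ contribute a convergent series, however small $|Y|$ may be. Second, only finitely many walls meet the remaining set of directions. We remove the poles over these walls, starting from their deepest intersections, by subtracting functions whose attractor coefficients vanish. Third, the function so obtained differs from $\Phi^F$ by a Fourier series having no exponents in a large subcone of $\cC$. Such a series converges far beyond the region in which it is given.

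\subsection{Growth and completions}
The location of the poles of $\Phi^F$ controls the size of its coefficients in every direction. Let $\Hyp\subseteq\cC$ be the hyperboloid $|Y|=1$, and write $\widehat T=T/|T|$.

\begin{theorem}[Growth of attractor coefficients]\label{thm:growth}
Let $\Phi$ be as in Theorem \ref{thm:main}, and let $B\subseteq\Hyp$ be a nonempty, relatively compact open set. Then
\[\limsup_{|T|\to\infty,\ \widehat T\in B}\frac{\log|c^*(T)|}{|T|}=2\pi t_\Phi.\]
\end{theorem}

In particular, a form with special poles is holomorphic as soon as its attractor coefficients grow subexponentially in one open set of directions. For $1/\Phi_{10}$, the rate in Theorem \ref{thm:growth} is the Bekenstein-Hawking entropy, and much finer information is available from the Rademacher expansion of Cardoso-Nampuri-Rossell\'o \cite{CNR}.

Bhand-Sen-Singh ask in \cite[section 1]{BSS} whether the finite part of $1/\Phi_{10}$ is related to a mock Siegel modular form, and whether a non-holomorphic term can be added to make it a harmonic modular form. The next theorem rules out two natural kinds of completion.

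\begin{theorem}[Nonexistence of completions]\label{thm:mock}
Let $\Phi$ be as in Theorem \ref{thm:main}, and assume that it has a linear pole.
\begin{enumerate}
\item There is no locally bounded function $G$ on $\cH$ for which $\Phi^F+G$ transforms as a modular form for an arithmetic group.
\item There is no periodic real-analytic function on $\cH$ whose Fourier coefficient at every $T\in\cC$ equals $c^*(T)e^{-2\pi(T,Y)}$ for $|Y|$ large.
\end{enumerate}
\end{theorem}

Some regularity condition on the correction is needed in such a statement, because $\Phi^F+\Phi^P$ is modular.

\subsection{The CHL models}
Write $Z=\mm{\tau}{z}{z}{\sigma}$ for a point of the Siegel upper half-space. The dyon partition function of a CHL model \cite{JS} is a meromorphic Siegel modular form for a subgroup of finite index in $\Sp_4(\Z)$. In the setting of \cite[section 1]{Si}, its poles are among the Humbert divisors
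\begin{equation}\label{eqn:Humbert}
n_2(\tau\sigma-z^2)-m_1\tau+n_1\sigma+jz+m_2=0,\qquad j^2+4(m_1n_1+m_2n_2)=1,
\end{equation}
with integer coefficients.

\begin{corollary}\label{cor:CHL}
Let $\Phi$ be a meromorphic Siegel modular form for a subgroup of finite index in $\Sp_4(\Z)$, with poles among the divisors \eqref{eqn:Humbert}. Then $\Phi^F$ converges absolutely for $\det Y>1/4$ and continues meromorphically to the Siegel upper half-space. Its poles are the poles of $\Phi$ with $n_2\neq0$, and along these $\Phi-\Phi^F$ is holomorphic.
\end{corollary}
\begin{proof}
Let $V$ be the space of symmetric $2\times2$ matrices, with $(A,B)=\tr(\adj(A)B)$, so that $|Y|^2=2\det Y$. The divisor \eqref{eqn:Humbert} is linear if $n_2=0$, and otherwise is a quadric of height $(2n_2^2)^{-1/2}$. Two distinct special divisors can meet only if their coefficient vectors span a definite plane. The vectors in \eqref{eqn:Humbert} have norm $1$, and the inner product of two of them is congruent to $jj'\equiv1$ modulo $2$. So these divisors are pairwise disjoint, and Theorem \ref{thm:main} applies. (If $\Phi$ is holomorphic there is nothing to prove.)
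\end{proof}

This leaves the question of whether Singh's explicit series converges. We recall the series in section \ref{sec:CHL}, and answer the question there by a direct estimate.

\begin{theorem}[Convergence of the two-centered series]\label{thm:CHLintro}
For every $N\geq2$, the two-centered series of \cite{Si} converges absolutely and locally uniformly away from the walls, and extends to a meromorphic function on the Siegel upper half-space.
\end{theorem}

Theorem \ref{thm:CHLidentity} compares this series with the polar part.

\section{Notation}
This section fixes our conventions for cones, tubes and walls.

\subsection{Cones and tubes}
We keep $V$, $\cC$, $\Hyp$ and $\cH$ from the introduction. We write $e(x)=e^{2\pi ix}$ and $q^T=e((T,Z))$, where $Z=X+iY$. The hyperbolic distance on $\Hyp$ is given by $\cosh d(x,y)=(x,y)$. For nonzero $T$ in the closure of $\cC$, the function $y\mapsto\log(T,y)$ is $1$-Lipschitz on $\Hyp$. Given a base point $o\in\Hyp$, set
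\[\cC_R=\{Y\in\cC: d(\widehat Y,o)<R\},\qquad \cC_R(t)=\{Y\in\cC_R:|Y|>t\}.\]
These sets are convex, as is $\{Y\in\cC:|Y|>t\}$. The \emph{tube over} a subset $\Omega\subseteq V$ is $V+i\Omega$. We let $\cH_t$ be the tube over $\{Y\in\cC:|Y|>t\}$.

A function is \emph{periodic} if it is invariant under translation by some lattice in $V_\Q$. A periodic holomorphic function on the tube over a convex open set has a Fourier expansion that converges absolutely there. By H\"older's inequality, the set of $Y$ at which a Fourier series converges absolutely is convex. The series defines a holomorphic function over the interior of this set.

\subsection{Walls and projections}
A \emph{wall} is a hyperplane $r^\perp$ with $r\in V_\Q$ and $(r,r)<0$. A linear divisor \emph{over} this wall is a set $\{Z\in\cH:(r,Z)=a\}$ with $a\in\Q$. It is irreducible, and it meets every $\cH_t$.

Suppose $W\subseteq V$ is a subspace meeting $\cC$. Then $U=W^\perp$ is negative definite, and we write $Z=Z_W+Z_U$. For $Y\in\cC$, the point $\widehat{Y_W}$ is the point of $W\cap\Hyp$ nearest to $\widehat Y$. Nearest-point projection does not increase distances. Hence
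\begin{equation}\label{eqn:proj}
|Y_W|\geq|Y|,\qquad\text{and}\qquad Y_W\in\cC_{2R}\ \text{ if $Y\in\cC_R$ and $W$ meets $\cC_R$.}
\end{equation}

\section{Review of meromorphic modular forms}
Only a few properties of modular forms enter our proofs. In this section, we isolate them and define the attractor coefficients precisely.

\subsection{Admissible functions}
For a lattice $\Lambda\subseteq V_\Q$, let $\mathrm{O}^+(\Lambda)$ be the group of isometries preserving $\Lambda$ and $\cC$.

\begin{definition}
Let $t_0\geq0$. A meromorphic function $\Phi$ on $\cH$ is \emph{admissible above $t_0$} if there are a lattice $\Lambda$, a subgroup $\Delta\subseteq\mathrm{O}^+(\Lambda)$ of finite index, and a union $\cW$ of finitely many $\Delta$-orbits of walls, such that
\begin{enumerate}
\item $\Phi(Z+\lambda)=\Phi(Z)$ for $\lambda\in\Lambda$, and $|\Phi(\gamma Z)|=|\Phi(Z)|$ for $\gamma\in\Delta$;
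\item every component of the polar divisor of $\Phi$ that meets $\cH_{t_0}$ is a linear divisor over a wall in $\cW$.
\end{enumerate}
\end{definition}

We always discard from $\cW$ the walls over which there is no pole. The walls in $\cW$ have normal vectors in $\Lambda$ of bounded norm. Thus only finitely many of them meet a given compact subset of $\cC$. Over each wall there are finitely many polar components modulo $\Lambda$, because $V/\Lambda$ is compact.

A \emph{chamber} is a component of the complement in $\cC$ of the walls in $\cW$. For a chamber $\fc$, we write $\sum_Tc_\fc(T)q^T$ for the Fourier expansion of $\Phi$ over $\{Y\in\fc:|Y|>t_0\}$.

\begin{definition}
For $T\in\cC\cap V_\Q$, let $\xi$ be a standard Gaussian vector in the negative definite space $T^\perp$. Let $\alpha_\fc(T)$ be the probability that $T+\epsilon\xi\in\fc$ for all small $\epsilon>0$. The \emph{attractor coefficient} of $\Phi$ at $T$ is the finite sum
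\[c^*(T)=\sum_\fc\alpha_\fc(T)c_\fc(T).\]
\end{definition}

For $T\in\cC_R$, the same formula applies to any periodic function on the tube over $\cC_R(t_0)$ that is holomorphic over the complement of the walls. It is linear in the function. For a holomorphic function it gives the ordinary Fourier coefficient.

\subsection{Special divisors}
Let $\widetilde V=\Q\oplus V_\Q\oplus\Q$, with $(\lambda,\lambda)=(v,v)+2ab$ for $\lambda=(a,v,b)$. The map $Z\mapsto(1,Z,-(Z,Z)/2)$ identifies $\cH$ with the symmetric domain of $\widetilde V$. A meromorphic modular form for an arithmetic group $\Gamma\subseteq\mathrm{O}(\widetilde V)$ preserving $\cH$ is a meromorphic function with $\Phi(\gamma Z)=\chi(\gamma)j(\gamma,Z)^k\Phi(Z)$ for $\gamma\in\Gamma$. Here $j$ is the usual factor of automorphy and $\chi$ is a multiplier of finite order.

A vector $\lambda=(a,v,b)$ with $(\lambda,\lambda)<0$ defines the special divisor
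\[b+(v,Z)-a(Z,Z)/2=0,\]
which is smooth and connected. If $a=0$, it is linear. If $a\neq0$, it is the quadric $(Z-x,Z-x)=-t^2$ with $x=v/a$ and $t^2=-(\lambda,\lambda)/a^2$. At a point $x+X+iY$ of this quadric one has $(X,Y)=0$, so $(X,X)\leq0$ and $|Y|^2=t^2+(X,X)\leq t^2$. Moreover, the quadric contains $x+iY$ for every $Y\in\cC$ with $|Y|=t$.

\begin{lemma}\label{lem:admissible}
Every orbit of special divisors under an arithmetic group contains a quadric. If $\Phi$ is a non-holomorphic modular form with special poles, then $t_\Phi$ is well-defined and positive, and $\Phi$ is admissible above $t_\Phi$.
\end{lemma}
\begin{proof}
By the Borel density theorem, the Zariski closure of an arithmetic group contains $\SO(\widetilde V)$, which acts irreducibly on $\widetilde V$. So no orbit of nonzero vectors lies in the hyperplane $a=0$.

The vectors $\lambda$ defining the poles of $\Phi$ can be taken in a lattice, with finitely many values of $(\lambda,\lambda)$. Hence the heights of the polar quadrics attain a maximum. The normals $v$ of the linear poles lie in a lattice and have finitely many norms, all nonzero. They therefore lie in finitely many orbits of any arithmetic subgroup of $\mathrm{O}(V_\Q)$, by \cite[Theorem 6.9]{BHC}. Finally, $\Gamma$ contains a lattice $\Lambda$ of translations on which $\chi$ is trivial, and a subgroup of finite index in $\mathrm{O}^+(\Lambda)$, on which $j=1$.
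\end{proof}

In the next three sections, $\Phi$ is any function admissible above $t_0$, and $o\in\Hyp$ is any base point.

\section{Reduction theory}
Here we bound the attractor coefficients in directions far from $o$.

\begin{proposition}\label{prop:far}
For every $\epsilon>0$ there are $s,C>0$ such that $|c^*(T)|\leq Ce^{\epsilon(T,o)}$ for all $T\in\cC\cap V_\Q$ outside $\cC_s$.
\end{proposition}

We do not need to know how $\Phi$ grows at the cusps of $\Delta\backslash\Hyp$. The reason is that a point can be moved out of a cusp without crossing a wall.

\begin{lemma}\label{lem:slide}
For every $s>0$ there is a compact set $K\subseteq\Hyp$ with the following property. For each $T\in\cC$ outside $\cC_s$, there is a point $y\in\Delta K$ that lies in the closures of the same chambers as $T$ and satisfies $(T,y)\leq2e^{-s}(T,o)$.
\end{lemma}
\begin{proof}
Let $\nu$ run over the primitive isotropic vectors of $\Lambda$ in the closure of $\cC$. For $\eta>0$, let $B_\nu$ be the closed horoball $\{y\in\Hyp:(\nu,y)\leq\eta\}$. By reduction theory \cite{Borel}, the complement of the interiors of the $B_\nu$ is compact modulo $\Delta$. Write this complement as $\Delta K$.

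Given $y\in\Hyp$, we can write $\nu=(\nu,y)(y+u)$ with $u\perp y$ and $(u,u)=-1$. It follows that
\[(\nu,\nu')\leq2(\nu,y)(\nu',y),\qquad |(r,\nu)|\leq(\nu,y)\,|(r,r)|^{1/2}\quad\text{if } r\perp y.\]
The bilinear form takes a discrete set of values on $\Lambda$, and $(\nu,o)$ is bounded below by a positive constant. So we may choose $\eta$ small enough that
\begin{enumerate}
\item the $B_\nu$ are pairwise disjoint;
\item every wall in $\cW$ that meets $B_\nu$ contains $\nu$;
\item $(\nu,o)\geq e^s\eta$ for every $\nu$.
\end{enumerate}

If $\widehat T\in\Delta K$, take $y=\widehat T$. Then $(T,y)=(T,o)/\cosh d(\widehat T,o)\leq2e^{-s}(T,o)$.

Otherwise $(\nu,\widehat T)=e^{-\ell}\eta$ for some $\nu$ and some $\ell>0$. Move a distance $\ell$ along the geodesic leading away from $\nu$, to the point
\[y=e^\ell\,\widehat T-\frac{\sinh\ell}{(\nu,\widehat T)}\,\nu.\]
Then $(\nu,y)=\eta$, so $y\in\Delta K$ by (1). If a wall $r^\perp$ contains $\nu$, then $(r,y)=e^\ell(r,\widehat T)$. By (2), no other wall meets the segment from $\widehat T$ to $y$. Thus $y$ and $T$ lie in the closures of the same chambers. By (3),
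\[d(\widehat T,o)\geq\log\frac{(\nu,o)}{(\nu,\widehat T)}\geq s+\ell.\]
Consequently $(T,y)=|T|\cosh\ell\leq2e^{-s}|T|\cosh(s+\ell)\leq2e^{-s}(T,o)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
Fix $t>t_0$, choose $s$ with $12\pi te^{-s}\leq\epsilon$, and take $K$ from Lemma \ref{lem:slide}. Cover $K$ by finitely many open balls of diameter $1$, and choose a point in each nonempty intersection of one of these balls with a chamber. This gives a finite set $P$ that avoids the walls. By periodicity and $\Delta$-invariance, $|\Phi|$ is bounded by a constant $C$ on the tube over $t\Delta P$.

Let $T$ and $y$ be as in the lemma, and suppose $\alpha_\fc(T)\neq0$. Then $y$ is in the closure of $\fc$, so there is $p\in\fc\cap\Delta P$ with $d(p,y)\leq1$. In particular $(T,p)\leq3(T,y)$. Computing $c_\fc(T)$ by an integral at $Y=tp$ gives
\[|c_\fc(T)|\leq Ce^{2\pi t(T,p)}\leq Ce^{\epsilon(T,o)}.\]
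Now average over $\fc$.
\end{proof}

\section{Principal parts}
In this section, we remove the linear poles of $\Phi$ over a cone $\cC_R$ without changing the attractor coefficients there. The filtration we use is familiar from the theory of hyperplane and toric arrangements; see Brion-Vergne \cite{BV} and De Concini-Procesi \cite{DP}. The use of an inner product to separate polar germs from holomorphic ones appears in Guo-Paycha-Zhang \cite{GPZ}. We give complete proofs of what we need.

\subsection{Flats}
Fix $R>0$, and put $R_k=2^{n-k}R$ for $1\leq k\leq n$. For each of the finitely many walls in $\cW$ that meet $\cC_{R_1}$, choose a rational normal vector $r$, scaled so that every pole of $\Phi$ over $r^\perp$ lies in $\{q^r=1\}$. Let $\cR$ be the set of these vectors, and let $m\geq1$ bound the orders of these poles. A \emph{flat} is an intersection of walls $r^\perp$ with $r\in\cR$; the empty intersection $V$ is allowed. For a flat $W$, set
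\[D_W=\prod_{r\in\cR\cap W^\perp}(1-q^r)^m.\]

\begin{definition}
A meromorphic function has \emph{type $k$} on an open set if it is locally a sum $\sum_Wh_W/D_W$, where $W$ runs over the flats of dimension at least $k$ and the $h_W$ are holomorphic.
\end{definition}

Type $n$ means holomorphic. The function $\Phi$ has type $1$ over $\cC_{R_1}(t_0)$: if $W$ is the smallest flat containing $Y$, then $D_W\Phi$ is holomorphic near $X+iY$.

\subsection{Purely polar functions}
Let $W\neq V$ be a flat meeting $\cC$, and set $U=W^\perp$. Let $\Lambda_U$ be a rational lattice in $U$ that pairs integrally with $\cR$. Let $A$ be the ring of Laurent polynomials on the torus $\mathbb T=(U\otimes\C)/\Lambda_U$. We view $D_W$ as an element of $A$.

Consider $g=P/D_W$ with $P\in A$. The vectors in $\cR\cap U$ cut $U$ into finitely many open cones $\fd$, and $g$ has an expansion $\sum_\mu g_\fd(\mu)q^\mu$ over each of them. Put
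\[g^*(\mu)=\sum_\fd\beta_\fd(\mu)g_\fd(\mu),\]
where $\beta_\fd(\mu)$ is the probability that $\mu+\epsilon\xi\in\fd$ for all small $\epsilon>0$, and $\xi$ is now a standard Gaussian vector in $U$. We say that $g$ is \emph{purely polar} if $g^*=0$.

\begin{lemma}\label{lem:purelypolar}
For every $P\in A$, there is $Q\in A$ such that $P/D_W-Q$ is purely polar.
\end{lemma}
\begin{proof}
Over $\fd$, the expansion of each $(1-q^r)^{-1}$ involves only exponents that pair nonnegatively with $\fd$. So if $g_\fd(\mu)\neq0$, there is an exponent $\mu_0$ of $P$ with $(\mu-\mu_0,y)\geq0$ for all $y$ in the closure of $\fd$. If also $\beta_\fd(\mu)\neq0$, we may take $y=\mu$. As $U$ is negative definite, this gives $|(\mu,\mu)|\leq|(\mu_0,\mu_0)|$. Thus $g^*$ has finite support, and $Q=\sum_\mu g^*(\mu)q^\mu$ works.
\end{proof}

\begin{lemma}\label{lem:invisible}
Suppose $W$ meets $\cC_{R'}$, where $R'\geq R$. Let $\varphi$ be a periodic holomorphic function on $W+i(W\cap\cC_{2R'}(t_0))$, and let $g$ be purely polar. Then the attractor coefficient of $\varphi(Z_W)g(Z_U)$ vanishes at every $T\in\cC_R\cap V_\Q$.
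\end{lemma}
\begin{proof}
The product is defined over $\cC_{R'}(t_0)$ by \eqref{eqn:proj}. Let $a(\cdot)$ denote the Fourier coefficients of $\varphi$. The coefficient of $q^T$ in the chamber of $Y$ is $a(T_W)g_\fd(T_U)$, where $\fd$ contains $Y_U$.

Take $Y=T+\epsilon\xi$. Then $\fd$ depends only on $T_U$ and on the projection of $\xi$ to the span $E$ of $\cR\cap U\cap T^\perp$. The space $E$ lies in both $T^\perp$ and $U$, and a standard Gaussian vector in either space projects to a standard Gaussian vector in $E$. Hence the attractor coefficient is $a(T_W)g^*(T_U)=0$.
\end{proof}

Let $I_W\subseteq A$ be the ideal generated by the $D_W/D_{W'}$, for the flats $W'\supsetneq W$. Let $S_W\subseteq\mathbb T$ be the set of points at which $\{r\in\cR\cap U:q^r=1\}$ spans $U$. It is a finite subset of the real torus $U/\Lambda_U$. In the next lemma, ``in $I_W$'' means in the ideal generated by $I_W$ in the relevant ring of germs.

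\begin{lemma}\label{lem:jets}
There are finitely many points $p_j\in S_W$, constant coefficient differential operators $\partial_j$ on $U$, and elements $P_j\in A$, with the following properties.
\begin{enumerate}
\item If a germ $h$ at $p_j$ is in $I_W$, then $(\partial_jh)(p_j)=0$.
\item If $p\in S_W$ and $p\neq p_j$, then the germ of $P_j$ at $p$ is in $I_W$.
\item If $p\in S_W$ and $h(w,u)$ is holomorphic near $(w_0,p)\in(W\otimes\C)\times\mathbb T$, then the germ at $(w_0,p)$ of
\[h(w,u)-\sum_{j:\,p_j=p}(\partial_jh)(w,p)P_j(u)\]
is in $I_W$.
\item Each $g_j=P_j/D_W$ is purely polar.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $u\notin S_W$. The $r\in\cR\cap U$ with $q^r(u)=1$ cut out a flat $W'\supsetneq W$, and $D_W/D_{W'}$ does not vanish at $u$. So the zero set of $I_W$ lies in $S_W$. Therefore $A/I_W$ is finite-dimensional and is the direct sum of its localizations at the points $p\in S_W$. At each $p$, the ideal $I_W$ contains a power of the maximal ideal.

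Choose a basis of each summand and lift it to $A$. This gives the $P_j$. The dual basis consists of functionals $h\mapsto(\partial_jh)(p_j)$, and (1) and (2) hold. Property (3) holds when $h$ is a polynomial in $u-p$, and so in general by Taylor's formula in $u$. Finally, $D_W=D_W/D_V$ is in $I_W$. We may thus change $P_j$ by a multiple of $D_W$, and Lemma \ref{lem:purelypolar} gives (4).
\end{proof}

\subsection{The local decomposition}
We now remove the poles, one dimension of flats at a time.

\begin{proposition}\label{prop:local}
There is a periodic meromorphic function $G_R$ on the tube over $\cC_R$ with the following properties.
\begin{enumerate}
\item It is holomorphic over $\cC_R(t_0)$, and its Fourier coefficient there at each $T\in\cC_R\cap V_\Q$ is $c^*(T)$.
\item The difference $\Phi-G_R$ is a finite sum of products $\varphi(Z_W)g(Z_{W^\perp})$, where $W\neq V$ is a flat, $\varphi$ is meromorphic and $g$ is purely polar.
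\item If the components of the polar divisor of $\Phi$ are pairwise disjoint, then the functions $\varphi$ in (2) are holomorphic.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct periodic meromorphic functions $\Phi_k$ over $\cC_{R_k}$ that have type $k$ over $\cC_{R_k}(t_0)$. Start with $\Phi_1=\Phi$, and suppose $\Phi_k$ is given with $k<n$.

Let $W$ be a flat of dimension $k$ that meets $\cC_{R_{k+1}}$. Choose $\Lambda_U$ to consist of periods of $\Phi_k$, and apply Lemma \ref{lem:jets}. For $w\in W+i(W\cap\cC_{R_k})$, define
\begin{equation}\label{eqn:phij}
\varphi_j(w)=\big(\partial_j(D_W\Phi_k)\big)(w+p_j).
\end{equation}

\begin{claim}\label{claim:residue}
The function $\varphi_j$ is periodic and meromorphic. Suppose $|\im w_0|>t_0$, and write $\Phi_k=\sum_{W'}h_{W'}/D_{W'}$ near $w_0+p_j$, as in the definition of type $k$. Then $\varphi_j(w)=(\partial_jh_W)(w+p_j)$ near $w_0$. In particular $\varphi_j$ is holomorphic at $w_0$.
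\end{claim}
\begin{proof}
Call $w$ \emph{general} if $(r,\im w)\neq0$ for all $r\in\cR$ outside $U$. The general points are dense. Let $w$ be general and close to $w_0$, and let $W'\neq W$ be a flat of dimension at least $k$. The smallest flat $W''$ containing $W+W'$ is strictly larger than $W$. Near $w+p_j$, the factors $1-q^r$ with $r\notin U$ are units, so $D_{W'}$ is a unit times $D_{W''}$. Hence $D_W\Phi_k$ is holomorphic at $w+p_j$, and is congruent there to $h_W$ modulo $I_W$.

It follows that \eqref{eqn:phij} restricts a meromorphic function to a connected submanifold that is not contained in its polar set. So $\varphi_j$ is meromorphic, and it is clearly periodic. The stated formula holds for general $w$ by Lemma \ref{lem:jets}(1), and hence identically.
\end{proof}

On the tube over $\cC_{R_{k+1}}$, set $\Psi_W=\sum_j\varphi_j(Z_W)g_j(Z_U)$. This is defined by \eqref{eqn:proj}, and $D_W\Psi_W$ is holomorphic over $\cC_{R_{k+1}}(t_0)$. For the flats of dimension $k$ that miss $\cC_{R_{k+1}}$, set $\Psi_W=0$. Define
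\[\Phi_{k+1}=\Phi_k-\sum_{\dim W=k}\Psi_W.\]

\begin{claim}
The function $\Phi_{k+1}$ has type $k+1$ over $\cC_{R_{k+1}}(t_0)$.
\end{claim}
\begin{proof}
Fix a point $Z_0$ over this set, and write $\Phi_k=\sum h_W/D_W$ near $Z_0$. It suffices to show that
\[h_W/D_W-\Psi_W=(h_W-D_W\Psi_W)/D_W\]
has type $k+1$ near $Z_0$, for each $W$ of dimension $k$. Let $W'$ be the flat cut out by those $r\in\cR\cap W^\perp$ with $q^r(Z_0)=1$. If $W'\neq W$, then $D_W$ is a unit times $D_{W'}$ near $Z_0$, and we are done.

If $W'=W$, then $\im Z_0\in W$. So $W$ meets $\cC_{R_{k+1}}$, and $Z_0=w_0+p$ with $p$ in $S_W$ modulo $\Lambda_U$. By Claim \ref{claim:residue} and parts (2) and (3) of Lemma \ref{lem:jets}, the germ of $h_W-\sum_j\varphi_jP_j$ at $Z_0$ is in $I_W$. Dividing by $D_W$ gives the claim.
\end{proof}

Put $G_R=\Phi_n$. Part (2) holds by construction, and part (1) follows from Lemma \ref{lem:invisible}.

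Now suppose the polar components are disjoint. If two distinct walls meet in $\cC$, then any two linear divisors over them meet. So no flat of dimension less than $n-1$ meets $\cC$, and $\Phi_{n-1}=\Phi$. Let $W$ be a wall, and consider the linear divisor $Z_U=p_j$. If it is not a pole of $\Phi$, then $D_W\Phi$ is in $I_W$ at its points in $\cH_{t_0}$, and $\varphi_j=0$. If it is a pole, then it meets no other polar component. In that case $D_W\Phi$ is holomorphic in a neighborhood of the whole divisor, and $\varphi_j$ is holomorphic. This proves (3).
\end{proof}

\section{The continuation theorem}
In this section, we compare $\Phi^F$ with the functions $G_R$. The comparison rests on the fact that a gap in the Fourier spectrum enlarges the domain of convergence.

\subsection{Series with a gap}
Put $t=t_0+1$. For $R\geq2$, set $\delta_R=2t/\cosh R$, which is less than $t$. Let $\Omega_R$ be the interior of the convex hull of $\cC_R(t_0)$ and the point $\delta_Ro$. Then $\cC_R(t_0)\subseteq\Omega_R\subseteq\cC_R$, and the $\Omega_R$ increase with $R$.

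Their union is $\cC$. Indeed, given $Y\in\cC$, choose $0<\theta<1$ with $|Y|>\theta t_0$. Then $\theta^{-1}(Y-(1-\theta)\delta_Ro)$ lies in $\cC_R(t_0)$ for all large $R$.

\begin{lemma}\label{lem:gap}
Let $R\geq2$, and let $\sum_Ta(T)q^T$ be the Fourier expansion of a periodic holomorphic function over $\cC_R(t_0)$. If $a(T)=0$ for all $T\in\cC_R$, then the series converges absolutely over $\Omega_R$.
\end{lemma}
\begin{proof}
By convexity, it is enough to prove absolute convergence at $Y=\delta_Ro$. Write $T=T_0o+T_1u$, with $T_1\geq0$, $u\perp o$ and $(u,u)=-1$. Set $y=\cosh(R-1)\,o+\sinh(R-1)\,u$. As $T$ varies, the points $ty$ stay in a compact subset of $\cC_R(t_0)$. So $|a(T)|\leq Ce^{2\pi(T,ty)}$. We have
\[(T,\delta_Ro)-(T,ty)=T_1\,t\sinh(R-1)-T_0\,(t\cosh(R-1)-\delta_R).\]
If $T_0\leq0$, this is at least a positive constant times $|T_0|+T_1$. If $T_0>0$ and $T\notin\cC_R$, then $T_0\leq T_1\coth R$, and the right-hand side is at least
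\[T_1\,\frac{\delta_R\cosh R-t\cosh1}{\sinh R}=T_1\,\frac{t(2-\cosh1)}{\sinh R}.\]
In both cases $|a(T)|e^{-2\pi(T,\delta_Ro)}\leq Ce^{-\kappa(|T_0|+T_1)}$, with $\kappa>0$ independent of $T$. This is summable over a lattice.
\end{proof}

\subsection{Proof of continuation}
\begin{theorem}\label{thm:general}
Suppose $\Phi$ is admissible above $t_0$. Then $\Phi^F$ converges absolutely on $\cH_{t_0}$ and continues meromorphically to $\cH$. It has no pole along a linear divisor, and $\Phi^P$ has no pole along a quadric. If the components of the polar divisor of $\Phi$ are pairwise disjoint, then all poles of $\Phi^P$ are linear.
\end{theorem}
\begin{proof}
Let $|Y|>t_0$, and apply Proposition \ref{prop:far} with $o=\widehat Y$ and $\epsilon=\pi|Y|$. The terms of $\Phi^F$ with $T\notin\cC_s$ are $O(e^{-\pi(T,Y)})$, so their sum converges. The terms with $T\in\cC_s$ form a subseries of the Fourier expansion of $G_s$, which converges absolutely at $Y$. Thus $\Phi^F$ is holomorphic on $\cH_{t_0}$.

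Now fix $o$, and let $R\geq2$. The function $G_R-\Phi^F$ is holomorphic over $\cC_R(t_0)$, and its Fourier coefficients vanish on $\cC_R$. By Lemma \ref{lem:gap}, it extends to a holomorphic function $H_R$ over $\Omega_R$. So $G_R-H_R$ continues $\Phi^F$ meromorphically to the tube over $\Omega_R$. These tubes are convex and increase to $\cH$. Hence the continuations agree, and define a meromorphic function on $\cH$.

Every linear divisor meets $\cH_{t_0}$, so none is a pole of $\Phi^F$. Over $\Omega_R$ we have
\[\Phi^P=(\Phi-G_R)+H_R.\]
Consider a product $\varphi(Z_W)g(Z_U)$ from Proposition \ref{prop:local}(2). The poles of $g(Z_U)$ are linear. The poles of $\varphi(Z_W)$ are everywhere tangent to a fixed nonzero vector $u\in U$. An open piece of a quadric $(Z-x,Z-x)=-t^2$ that is everywhere tangent to $u$ would lie in the hyperplane $(Z-x,u)=0$, which is impossible. So no quadric is a pole of $\Phi^P$. The last assertion follows from Proposition \ref{prop:local}(3).
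\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:admissible} and Theorem \ref{thm:general}, only the divergence in (1) remains. Suppose the series converges absolutely at $t'o$, where $o\in\Hyp$ and $t'<t_\Phi$. Then $\Phi^F$ is holomorphic over the interior of the convex hull of $t'o$ and $\{Y\in\cC:|Y|>t_\Phi\}$. This interior contains $t_\Phi o$. But a polar quadric of $\Phi$ of height $t_\Phi$ passes through a point over $t_\Phi o$, and by (3) it is a pole of $\Phi^F$. This is a contradiction.
\end{proof}

\section{Growth and completions}
We now deduce Theorems \ref{thm:growth} and \ref{thm:mock}.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $t>t_\Phi$, and let $K\subseteq\Hyp$ be compact. The function $\Phi^F$ is bounded on the tube over $tK$. Integrating at $Y=t\widehat T$ gives
\begin{equation}\label{eqn:upper}
|c^*(T)|\leq C_{t,K}\,e^{2\pi t|T|}\qquad\text{for }\widehat T\in K.
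\end{equation}
So the upper limit is at most $2\pi t_\Phi$.

Suppose it is smaller. Then $|c^*(T)|\leq Ce^{2\pi t_1|T|}$ for $\widehat T\in B$, with some $0<t_1<t_\Phi$. Let $B$ contain the ball of radius $\rho$ around $o$. Choose $t'$ and $t$ with
\[t_1<t'<t_\Phi<t<t'\cosh\rho.\]
We check that $\Phi^F$ converges absolutely at $t'o$, contrary to Theorem \ref{thm:main}(1). Take $s$ from Proposition \ref{prop:far} with $\epsilon=\pi t'$. This handles the terms with $T\notin\cC_s$. The terms with $T\in\cC_\rho$ are summable because $(T,o)\geq|T|$ and $t'>t_1$. The remaining terms satisfy $(T,o)\geq|T|\cosh\rho$, and they are summable by \eqref{eqn:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mock}]
Suppose $G$ is as in (1). Let $\Gamma$ be an arithmetic group for which both $\Phi$ and $\Phi^F+G$ are modular, and let $L$ be a linear pole of $\Phi$. By Lemma \ref{lem:admissible}, there is $\gamma\in\Gamma$ such that $\gamma L$ is a quadric. It is a pole of $\Phi$, and hence of $\Phi^F$. The function $\Phi^F+G$ is locally bounded on $\cH_{t_\Phi}$. By modularity it is locally bounded on $\gamma\cH_{t_\Phi}$, and therefore so is $\Phi^F$. This is impossible, because $\gamma L$ meets $\gamma\cH_{t_\Phi}$.

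For (2), the Fourier coefficients of such a function are real-analytic in $Y$. They therefore equal $c^*(T)e^{-2\pi(T,Y)}$ for all $Y\in\cC$. Then \eqref{eqn:upper} holds for every $t>0$, contrary to Theorem \ref{thm:growth}.
\end{proof}

\section{The two-centered series}\label{sec:CHL}
In this section, we prove Theorem \ref{thm:CHLintro} and relate the two-centered series to the polar part. Here $V$ is the space of symmetric $2\times2$ matrices, and $r$ denotes a positive integer.

\subsection{The series}
Let $N\geq2$, and let $\Gamma$ be a group with $\pm\Gamma_1(N)\subseteq\Gamma\subseteq\Gamma_0(N)$. We work modulo $\pm1$. Put
\[\iota=\mm{0}{-1/\sqrt N}{\sqrt N}{0},\qquad\Gamma^+=\Gamma\cup\iota\Gamma,\qquad M_r=\iota\mm{1}{-r}{0}{1}.\]
For $\gamma\in\Gamma^+$, write $\gamma Z\gamma^t=\mm{\tau_\gamma}{z_\gamma}{z_\gamma}{\sigma_\gamma}$. The \emph{wall of $\gamma$} is the hyperplane $\im z_\gamma=0$. In $\Hyp$ these walls are geodesics joining Farey neighbors, so distinct walls are disjoint.

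Let $f(\tau)=\sum_{p\geq-1}f_pe(p\tau)$ and $h(\sigma)=\sum_{p\geq-1}h_pe(p\sigma/N)$ be holomorphic on the upper half-plane. Let $f_+$ and $h_+$ be the sums over $p\geq0$. Set $E(z)=(e^{\pi iz}-e^{-\pi iz})^{-2}$, so that $E(z)=\sum_rr\,e(\pm rz)$ when $\pm\im z>0$. We write $[\,\cdot\,]$ for the indicator of a condition. Define $S=S_1+S_2+S_3+S_4$, where
\begin{align*}
S_1&=\sum_{\gamma\in\Gamma}E(z_\gamma)f_+(\tau_\gamma)h_+(\sigma_\gamma),\\
S_2&=h_{-1}\sum_r\sum_{\gamma\in\Gamma}r\,[0<\im z_\gamma<rN\im\tau_\gamma]\,e(rz_\gamma-\sigma_\gamma/N)f_+(\tau_\gamma),\\
S_3&=f_{-1}\sum_r\sum_{\gamma\in\Gamma}r\,[0<\im z_\gamma<r\im\sigma_\gamma]\,e(rz_\gamma-\tau_\gamma)h_+(\sigma_\gamma),\\
S_4&=f_{-1}h_{-1}\sum_r\sum_{\gamma\in\langle M_r\rangle\backslash\Gamma^+}r\,[\im z_{M_r^j\gamma}>0\text{ for all }j\in\Z]\,e(rz_\gamma-\tau_\gamma-\sigma_\gamma/N).
\end{align*}
For $\Gamma=\pm\Gamma_1(N)$, this is the series of \cite[section 1]{Si}, after correcting an evident misprint in the sign of one term in the condition in $S_3$. The conditions come from the rules of bound state metamorphosis \cite{Sen,CLSS}.

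Each term has associated walls. A term of $S_1$ has the wall of $\gamma$. A term of $S_2$ has the walls of $\gamma$ and $\widetilde\gamma=\mm{1}{0}{-rN}{1}\gamma$. A term of $S_3$ has the walls of $\gamma$ and $\mm{1}{-r}{0}{1}\gamma$. A term of $S_4$ has the walls of all the $M_r^j\gamma$. The indicator in a term changes only across the walls of that term.

\subsection{Convergence}
\begin{proposition}\label{prop:CHLconv}
Let $K\subseteq\cC$ be compact. The sum of those terms of $S$ none of whose walls meets $K$ converges absolutely and uniformly on the tube over $K$.
\end{proposition}
\begin{proof}
For $\gamma=\mm{a}{b}{c}{d}\in\Gamma^+$, put $u=(a,b)$ and $u'=(c,d)/\sqrt N$. These are independent vectors in $\Z^2\cup N^{-1/2}\Z^2$. Set
\[x=\im\tau_\gamma=uYu^t,\qquad x'=\im\sigma_\gamma/N=u'Y(u')^t,\qquad w=\im z_\gamma/\sqrt N=uY(u')^t,\]
and let $D=\det(Y)/N$ and $\rho=r\sqrt N$. Then $xx'=D+w^2$. Below, $C$ and $\kappa$ denote positive constants that depend on $K$ but not on $\gamma$, $r$ or $Y\in K$.

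Both $x$ and $x'$ are at least $\kappa$, and the larger of them is at least $\kappa\|\gamma\|^2$. So $w^2\geq\kappa\|\gamma\|^2-C$. Treating finitely many $\gamma$ separately, we get
\begin{equation}\label{eqn:wlower}
|w|\geq\kappa\|\gamma\|\qquad\text{whenever the wall of $\gamma$ misses $K$.}
\end{equation}
The values $f_+(\tau_\gamma)$ and $h_+(\sigma_\gamma)$ are bounded. We will dominate each sum by
\begin{equation}\label{eqn:majorant}
C\sum_r\sum_{\gamma\in\Gamma^+}r\,e^{-\kappa r\|\gamma\|}<\infty.
\end{equation}
For $S_1$, this is immediate from \eqref{eqn:wlower}.

For the other sums, put $\widetilde w=\rho x-w$. If $w$ and $\widetilde w$ are both positive, then
\begin{equation}\label{eqn:key}
\rho w-x'=\frac{w\widetilde w-D}{x}=\rho\,\frac{w\widetilde w}{w+\widetilde w}-\frac Dx\geq\frac\rho2\min(w,\widetilde w)-C.
\end{equation}
In $S_2$, the condition says exactly that $w,\widetilde w>0$, and the exponential has absolute value $e^{-2\pi(\rho w-x')}$. Moreover, $-\widetilde w$ is the value of $w$ for $\widetilde\gamma$. By \eqref{eqn:wlower} and \eqref{eqn:key}, the term is at most $Cr(e^{-\kappa r\|\gamma\|}+e^{-\kappa r\|\widetilde\gamma\|})$. For fixed $r$ the map $\gamma\mapsto\widetilde\gamma$ is a bijection, so we obtain \eqref{eqn:majorant}. The sum $S_3$ is handled in the same way, with $x$ and $x'$ interchanged.

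It remains to treat $S_4$. Left multiplication by $M_r$ sends $(u,u')$ to $(-u',u-\rho u')$. So the values $x_j,x_j',w_j$ attached to $M_r^j\gamma$ satisfy
\[x_j'=x_{j+1},\qquad w_{j-1}+w_j=\rho x_j,\qquad x_jx_{j+1}=D+w_j^2.\]
The exponential has absolute value $e^{-2\pi\mathcal E}$, where
\[\mathcal E=\rho w_j-x_j-x_{j+1}=\frac{w_{j-1}w_j-D}{x_j}-x_j\]
is independent of $j$. Suppose all $w_j$ are positive. The $x_j$ lie in a discrete subset of $\R_{\geq 0}$, so we may choose $j$ with $x_j$ minimal. Put $\mu=\min(w_{j-1},w_j)$. Since $x_j\leq x_{j\pm1}$, we have
\begin{equation}\label{eqn:reduced}
x_j^2\leq D+\mu^2,\qquad\mu\leq\rho x_j/2.
\end{equation}
By \eqref{eqn:key} and \eqref{eqn:reduced}, $\mathcal E\geq(\rho/2-1)\mu-C$.

If $\rho>2$, then $\rho\geq\sqrt5$, and so $\rho/2-1\geq\rho/20$. By \eqref{eqn:wlower}, the term is at most $Cre^{-\kappa r\|\gamma'\|}$ for some $\gamma'$ in its coset. These terms are again dominated by \eqref{eqn:majorant}.

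If $\rho\leq2$, then $r=1$, and we show that only finitely many cosets contribute. By \eqref{eqn:wlower} and \eqref{eqn:reduced}, it suffices to bound $x_j$. For $\rho<2$, \eqref{eqn:reduced} gives $(1-\rho^2/4)x_j^2\leq D$. For $\rho=2$, we have $N=4$, and $u-u'$ is a nonzero vector of $\frac12\Z^2$. Thus $-\mathcal E=(u-u')Y(u-u')^t\geq\kappa$. On the other hand, $0\leq x_j-\mu\leq\sqrt D$, and
\[-\mathcal E=\frac{D+(x_j-\mu)^2}{x_j}\leq\frac{2D}{x_j}.\]
So $x_j$ is bounded in this case too.
\end{proof}

\subsection{Crossing a wall}
The following proposition completes the proof of Theorem \ref{thm:CHLintro}.

\begin{proposition}\label{prop:CHLmero}
The function $S$ extends to a periodic meromorphic function on $\cH$, invariant under $Z\mapsto\gamma Z\gamma^t$ for $\gamma\in\Gamma$. Its poles lie on the $\Gamma$-translates of the divisors $z\in\Z$, and $S-E(z)f(\tau)h(\sigma)$ is holomorphic near $z\in\Z$.
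\end{proposition}
\begin{proof}
By Proposition \ref{prop:CHLconv}, $S$ is holomorphic over the complement of the walls. It is visibly periodic and $\Gamma$-invariant there. So it suffices to work over a small compact convex neighborhood $K$ of a point of the wall $\im z=0$, meeting no other wall. The only elements of $\Gamma^+$ with this wall are $1$ and $\iota$. The terms that do not have this wall sum to a holomorphic function over the interior of $K$. We add up the others.

From $S_1$ we get $E(z)f_+(\tau)h_+(\sigma)$. In $S_2$, the terms with $\gamma=1$ and with $\widetilde\gamma=1$ give
\[h_{-1}e(-\sigma/N)f_+(\tau)\sum_rr\big([\im z>0]\,e(rz)+[\im z<0]\,e(-rz)\big)=h_{-1}e(-\sigma/N)f_+(\tau)E(z).\]
In the same way, $S_3$ gives $f_{-1}e(-\tau)h_+(\sigma)E(z)$.

In $S_4$ we have the cosets of $1$ and of $\iota$. They are distinct, since their exponents are $\pm rz-\tau-\sigma/N$. We claim that, on $K$, their conditions reduce to $\pm\im z>0$. For this it is enough to show that all $w_j\geq0$ when $w_0=0$. Define $a_0=0$, $a_1=1$ and $a_{j+1}+a_{j-1}=\rho a_j$. When $w_0=0$, the formula for the action of $M_r$ gives
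\[w_j=a_{j-1}a_j\,x_0+a_ja_{j+1}\,x_1.\]
If $\rho\geq2$, then $a_j$ has the sign of $j$. Otherwise $\rho=2\cos(\pi/k)$ with $k=4$ or $6$, and $a_j=\sin(j\pi/k)/\sin(\pi/k)$. In each case $a_ja_{j+1}\geq0$ for all $j$, which proves the claim. So $S_4$ gives $f_{-1}h_{-1}e(-\tau-\sigma/N)E(z)$.

The four contributions add up to $E(z)f(\tau)h(\sigma)$.
\end{proof}

\begin{theorem}\label{thm:CHLidentity}
Suppose $\Phi$ is admissible above $t_0$ and invariant under $\Gamma$. Assume that its linear poles lie on the $\Gamma$-translates of the divisors $z\in\Z$, and that $\Phi-E(z)f(\tau)h(\sigma)$ has no pole along $z\in\Z$. Then
\[\Phi-S=\Phi^F+\Phi^0,\]
where $\Phi^0$ is holomorphic on $\cH$ and has only singular positive semidefinite exponents.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:CHLmero}, $\Phi-S$ is holomorphic on $\cH_{t_0}$. Write its expansion as $\sum_Ba(B)e(\tr BZ)$, and fix $Y$ with $|Y|>t_0$. We first apply Koecher's argument \cite{Ko}. For $\gamma\in\Gamma$,
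\[|a(B)|=|a(\gamma^tB\gamma)|\leq Ce^{2\pi\tr(\gamma^tB\gamma Y)}.\]
Suppose $v^tBv<0$ for some column vector $v\in\Z^2$. Choose a nonzero $v'\in\Z^2$ with $v^tv'=0$, and take $\gamma=1+kNv(v')^t$. The trace tends to $-\infty$ with $k$, so $a(B)=0$. Thus only positive semidefinite $B$ occur.

Next we show that the attractor coefficients of $S$ vanish. Each monomial in the expansion of $S$ at a point $Y$ has the form $e(p\tau_\gamma+p'\sigma_\gamma/N+\ell z_\gamma)$ with $\ell\im z_\gamma>0$. Write it as $e(\tr BZ)=q^T$, with $T=\adj(B)$. The off-diagonal entry of $\gamma T\gamma^t$ is $-\ell/2$. So if $T\in\cC$, the inequality $\ell\im z_\gamma>0$ fails for all $Y$ near $T$, and the monomial does not contribute to the attractor coefficient at $T$.

Hence the positive definite terms of $\Phi-S$ sum to $\Phi^F$. The remaining series $\Phi^0$ converges on all of $\cH$ by Lemma \ref{lem:gap}.
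\end{proof}

\begin{remark}
The choice of $\Gamma$ matters in Theorem \ref{thm:CHLidentity}. The linear poles listed in \cite{Si} are the divisors \eqref{eqn:Humbert} with $n_2=0$ and $N\mid m_1$. When $N$ is prime, their walls form one $\Gamma_0(N)$-orbit with stabilizer $\pm1$, as one sees by factoring the binary form $-m_1s^2+jst+n_1t^2$ of discriminant $1$. So for primes $N\geq5$, the sum over $\Gamma_1(N)$ converges but removes only some of these poles, and one has to sum over $\Gamma_0(N)$ to reach them all. Corollary \ref{cor:CHL} does not depend on this choice.
\end{remark}

\end{document}
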